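\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\boxi}{\operatorname{box}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}

\title{Boxicity and Clique Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{boxicity} of a graph is the least $d$ for which it is the intersection graph of axis-parallel boxes in $\mathbb R^d$. Chandran and Sivadasan bounded boxicity in terms of treewidth, and deduced that it is bounded on every class that excludes a planar minor. For graphs with no $K_t$ minor, the best published bounds on the maximum boxicity are $\Omega(t\sqrt{\log t})$ and $O(t^2\log t)$, and Scott and Wood asked for the true value.

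We determine it up to a constant factor: the maximum boxicity of a graph with no $K_t$ minor is $\Theta(t\log t)$. The proof rests on a new decomposition theorem. Every such graph can be split, along a tree, into pieces that become $O(t)$-degenerate when $O(t\log t)$ paths are removed. As consequences, a graph of boxicity $b$ has a clique minor of order $\Omega(b/\log b)$, which is best possible, and the maximum dimension of a poset whose comparability graph has no $K_t$ minor is $\Theta(t\log t)$.
\end{abstract}

\section{Introduction}

\subsection{Boxicity}

A \emph{box} in $\mathbb R^d$ is a product of $d$ closed intervals. The \emph{boxicity} $\boxi(G)$ of a graph $G$, introduced by Roberts \cite{Rob}, is the least $d$ such that the vertices of $G$ can be assigned boxes in $\mathbb R^d$, with two boxes meeting exactly when their vertices are adjacent. Adiga, Bhowmick and Chandran \cite{ABC} showed that boxicity is closely tied to the dimension of partially ordered sets.

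Much of the subject concerns the boxicity of sparse graphs. Thomassen \cite{Thn} proved that planar graphs have boxicity at most $3$. Chandran and Sivadasan \cite{CS} proved that $\boxi(G)\le\tw(G)+2$, where $\tw(G)$ is the treewidth. Scott and Wood \cite{SW} showed that the maximum boxicity for Euler genus $g$ is $\Theta(\sqrt{g\log g})$. For maximum degree $\Delta$ it is $\Theta(\Delta\log\Delta)$, by recent work of Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS} and a lower bound of Erd\H os, Kierstead and Trotter \cite{EKT}. Majumder and Mathew \cite{MM} refined the upper bound to $O(k\log\Delta)$ for $k$-degenerate graphs.

\subsection{Graph Minors}

A graph $H$ is a \emph{minor} of $G$ if it arises from a subgraph of $G$ by contracting edges. Planar graphs, graphs of bounded genus and graphs of bounded treewidth all exclude some complete graph $K_t$ as a minor, and so does every other proper minor-closed class.

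One aim of \cite{CS} was to understand what structure large boxicity forces, and it is shown there that it forces every fixed planar minor. Esperet and Joret \cite{EJ} removed the planarity assumption, with a bound of $O(t^4\log^2t)$ on the boxicity of $K_t$-minor-free graphs. Esperet and Wiechert \cite{EW} improved this to $O(t^2\log t)$, which has remained the best published bound (see \cite{ITW}). Esperet \cite{Esp} noted a lower bound of $\Omega(t\sqrt{\log t})$. Determining the maximum is one of the open problems of Scott and Wood \cite[Section 6]{SW}.

\section{Our Results}

The main result answers this problem up to a constant factor.

\medskip\noindent
\textbf{Theorem.} \emph{There is a constant $C$ such that, for all $t\ge2$, every graph $G$ with no $K_t$ minor satisfies $\boxi(G)\le Ct\log t$. Moreover, there are bipartite graphs with no $K_t$ minor and boxicity $\Omega(t\log t)$.}

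\medskip
The lower bound is a short deduction from \cite{EKT}. The rest of the paper is devoted to the upper bound. We have not tried to optimize $C$.

\medskip\noindent
\textbf{Consequences.} The table lists what follows for objects whose underlying graph has no $K_t$ minor. The earlier upper bounds are from \cite{EW}.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Parameter & Earlier upper bound & Maximum value\\ \hline\hline
Boxicity & $O(t^2\log t)$ & $\Theta(t\log t)$\\ \hline
Poset dimension (comparability graph) & $O(t^2\log t)$ & $\Theta(t\log t)$\\ \hline
Dimension of the adjacency poset & $O(t^2\log t)$ & $\Theta(t\log t)$\\ \hline
\end{tabular}
\end{center}

\noindent
\textbf{A decomposition theorem.} There are two standard ways to build a box representation. The treewidth method of \cite{CS} spends one dimension for each vertex of a separator. The random method, which goes back to F\"uredi and Kahn \cite{FK}, spends a logarithmic number of dimensions for each unit of degeneracy. Neither suffices here, since a $K_t$-minor-free graph can have unbounded treewidth and can have degeneracy of order $t\sqrt{\log t}$. The following result, stated precisely as Theorem \ref{thm:dec}, lets us use each method where it is cheap.

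\medskip\noindent
\textbf{Theorem.} \emph{The vertices of a $K_t$-minor-free graph can be partitioned into bags indexed by a rooted forest, with no edge between unrelated bags, so that each bag consists of $O(t\log t)$ ``light'' paths and an $O(t)$-degenerate ``heavy'' part. The bags of a full subtree have outside neighbours only in $O(t\log t)$ light paths and $O(t)$ heavy vertices.}

\medskip\noindent
\textbf{Method.} We build the decomposition from the root down, keeping the boundary of the remaining graph inside $O(t)$ disjoint connected sets. A subgraph of minimum degree much larger than $t$ contains a dense bipartite minor that we call a \emph{mesh}. Meshes of total size much larger than $t\log t$, all linked to the boundary sets, would give a $K_t$ minor. So we can afford to make all linked meshes light. We then regroup their vertices into at most $t$ connected sets, and this keeps the boundary from growing. The main technical point is to find meshes with only a constant factor of waste.

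The idea of assembling a clique minor from many small dense subgraphs comes from work on Hadwiger's conjecture by Norin, Postle and Song \cite{NPS} and by Delcourt and Postle \cite{DP}. Other debts are recorded where they occur.

\section{Minors, Linkages and Random Partitions}

Graphs are finite and simple, $|G|$ and $e(G)$ count vertices and edges, and logarithms are natural unless a base is shown. For a vertex set $T$, we write $N(T)$ for the set of all vertices with a neighbour in $T$, and $\partial T=N(T)\setminus T$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them. Throughout the proof of the upper bound, $t$ exceeds a suitable absolute constant, and
\[
a=39t,\qquad \Lambda=(\log t)^{1/50}.
\]
We use the theorems of Menger, K\"onig and Hall, the Chernoff--Hoeffding bounds, and the fact that a graph with $e(G)\ge d|G|>0$ has a subgraph of minimum degree at least $d$. We also need three published results.

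\begin{thm}[Kostochka \cite{Kos}, Thomason \cite{Tho}]\label{thm:KT}
Every $K_t$-minor-free graph is $O(t\sqrt{\log t})$-degenerate.
\end{thm}

\begin{thm}[Mader \cite{Mad}]\label{thm:mader}
Every graph of minimum degree at least $4k$ has a $k$-connected subgraph.
\end{thm}

\begin{thm}[Delcourt and Postle \cite{DP}]\label{thm:DP}
There is a constant $C_0$ such that, for all integers $k\ge t$, every nonempty $K_t$-minor-free graph $G$ with $e(G)\ge C_0k|G|$ has a $k$-connected subgraph with at most $C_0^2\,t\log^3t$ vertices.
\end{thm}

\begin{defn}
Let $|X|=|Y|$. An \emph{$X$--$Y$ linkage} is a family of $|X|$ disjoint paths, each starting in $X$ and ending in $Y$. One-vertex paths are allowed. The linkage is \emph{minimum} if no $X$--$Y$ linkage has fewer vertices.
\end{defn}

Part (b) below is a form of the familiar fact that a minimum linkage spans a graph of small pathwidth.

\begin{lem}\label{lem:sweep}
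Let $\cL$ be a minimum linkage.
\begin{enumerate}
\item[(a)] If $v\notin V(\cL)$ and $P\in\cL$, then the neighbours of $v$ on $P$ lie among three consecutive vertices of $P$.
\item[(b)] There is a linear order of $V(\cL)$, increasing along each path, with the following property. If $w\in P\in\cL$ is adjacent to a later vertex $v$, then at most one vertex of $P$ lies strictly between $w$ and $v$ in the order.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) failed, $v$ would give a shortcut.

For (b) we list the vertices in rounds, beginning with the first vertices of all the paths. Let $f_P$ be the last listed vertex of $P$. After each round, we ensure that only the vertices $f_P$, among those listed, have unlisted neighbours in $V(\cL)$.

Form a digraph on the paths that are not fully listed, with an arc $PQ$ when $f_P$ has an unlisted neighbour on $Q$. Loops are allowed. Let $\mathcal C$ be a strong component that no arc leaves. Suppose that $P\in\mathcal C$ and that $f_P$ has an unlisted neighbour $y$ on $Q$. Then $Q\in\mathcal C$, and the arc $PQ$ lies on a directed cycle. For every arc $P'Q'$ of this cycle, reroute $P'$ from $f_{P'}$ to an unlisted neighbour on $Q'$ and then along $Q'$, using $y$ for the arc $PQ$. The result is a linkage with the same sets of ends and no new vertices. By minimality it omits no vertex, so $y$ is the successor of $f_Q$.

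In the next round we list the successors of $f_Q$ for all $Q\in\mathcal C$. This preserves the invariant. By the invariant, all neighbours of $w$ are listed by the end of the round that lists the successor of $w$, and (b) follows.
\end{proof}

The next proof is the exchange argument used for lean tree decompositions (see \cite{BD}).

\begin{lem}\label{lem:lean}
Let $A\subseteq V(G)$. Let $B$ be a smallest subset of $V(G)\setminus A$ such that $|\partial C|<a$ for every component $C$ of $G-A-B$. Then every $X\subseteq B$ with $|X|=a$ is joined to $A$ by $a$ disjoint paths.
\end{lem}

\begin{proof}
Suppose not. Then some set $S$ with $|S|<a$ meets all $X$--$A$ paths, and there are $|S|$ disjoint $X$--$A$ paths, each containing one vertex of $S$. Let $R$ be the set of vertices reachable from $X\setminus S$ in $G-S$, so that $R\cap A=\emptyset$ and $\partial R\subseteq S$. Put $B'=(B\setminus R)\cup(S\setminus A)$. Then $|B'|\le|B|-|X\setminus S|+|S\setminus X|<|B|$.

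Let $C'$ be a component of $G-A-B'$. It avoids $S$, so it is either contained in $R$ or disjoint from $R$. In the first case $\partial C'\subseteq S$. In the second case $C'$ lies in a component $C$ of $G-A-B$, and
$\partial C'\subseteq(\partial C\setminus R)\cup(S\cap C)$.
For each $w\in S\cap C$, the chosen path through $w$ starts outside $C$. So it meets $\partial C$ before $w$, at a vertex of $R$. Hence $|S\cap C|\le|\partial C\cap R|$, and $|\partial C'|\le|\partial C|$. In both cases $|\partial C'|<a$, contrary to the choice of $B$.
\end{proof}

\begin{defn}
A graph is \emph{$\sigma$-cohesive} if, whenever its vertex set is split into two parts of size at least $2\sigma$, there are at least $\sigma$ disjoint edges between the parts.
\end{defn}

By K\"onig's theorem, a $k$-connected graph is $(k/10)$-cohesive. We need this property to survive random sampling. For ordinary connectivity, results of this kind are due to Censor-Hillel et al.\ \cite{CGGHK}.

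\begin{lem}\label{lem:sample}
Let $\delta,\sigma\ge t$. Let $F$ be a $\sigma$-cohesive graph with $n\le t\log^4t$ vertices and minimum degree at least $\delta$. Then $V(F)$ has a partition $V_1,V_2,V_3$ with the following properties.
\begin{enumerate}
\item[(a)] For each $i$ we have $|V_i|\ge n/4$, and $|N(T)\cap V_i|\ge|N(T)|/4$ whenever $|T|\le\log^6t$.
\item[(b)] Let $X,Y,Z$ partition $V_1$, with no edge between $X$ and $Y$. Let $E$ be the set of vertices of $F$ with fewer than $\delta/5$ neighbours in $V_1\setminus Z$. If $|X\setminus E|\ge2\sigma$ and $|Y|\ge2\sigma$, then $|Z\cup E|\ge\sigma/10$.
\end{enumerate}
\end{lem}

\begin{proof}
There are at most $\exp(2\log^7t)$ sets $T$ with $|T|\le\log^6t$. For each of them such that $N(T)$ and its complement both have size at least $2\sigma$, fix a matching $M_T$ of size at least $\sigma$ between these two sets. Choose the partition uniformly at random. Each inequality in (a) fails with probability $e^{-\Omega(t)}$, and so does the event that $V_1$ contains at least $\sigma/10$ edges of a given $M_T$. Hence some partition satisfies all these conditions.

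For (b), note that every vertex outside $E$ has at least $t/5$ neighbours in $V_1\setminus Z$. So the greedy algorithm finds $T_0\subseteq V_1\setminus Z$ with $V(F)\setminus E\subseteq N(T_0)$ and $|T_0|\le(5n/t)\log n+1\le\log^6t$. Put $T=T_0\cap X$. Then $N(T)$ contains $X\setminus E$ and misses $Y$, so $M_T$ is defined. An edge of $F[V_1]$ that avoids $Z\cup E$ lies within $X\setminus E$ or within $Y$, so it is not in $M_T$. Thus all edges of $M_T$ inside $V_1$ meet $Z\cup E$.
\end{proof}

\section{Meshes in Dense Graphs}

\begin{defn}
Let $\gamma\in\{1,\sqrt{\log t}\}$. A \emph{mesh of strength $\gamma$} consists of $a$ connected sets called \emph{rows} and $m\ge t/\log t$ connected sets called \emph{columns}, all disjoint, such that
\begin{enumerate}
\item each row is nonadjacent to at most $e^{-\gamma}m/2$ columns, and
\item the union of the rows and columns has at most $400\gamma m$ vertices.
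\end{enumerate}
The number of vertices in this union is the \emph{size} of the mesh.
\end{defn}

We find meshes in two ways, according to whether there is a very small dense subgraph.

\subsection{Small Dense Graphs}

As in \cite{Kos,Tho}, we use random sets that dominate almost every vertex.

\begin{lem}\label{lem:small}
If $F$ is $d$-connected, $d\ge20a$ and $|F|\le t\Lambda^5$, then $F$ contains a mesh of strength $\gamma=\sqrt{\log t}$.
\end{lem}

\begin{proof}
Write $n=|F|=\lambda d$. Then $1\le\lambda\le\Lambda^5$ and $\gamma=\Lambda^{25}$. Put $m_0=\lfloor n/(100\gamma)\rfloor$.

We first find disjoint connected sets $Z_1,\dots,Z_{m_0}$, each of size at most $16\lambda^3$, such that $N(Z_j)$ contains all but at most $d/10$ vertices. Note that $16\lambda^3m_0\le d/10$. So if $Z$ is the union of the sets chosen so far, then $F-Z$ is connected, and every vertex has at least $0.9d$ neighbours outside $Z$. The greedy algorithm gives at most $4\lambda^2$ vertices outside $Z$ whose neighbourhoods cover all but $n/(10\lambda)=d/10$ vertices. Join them to one of their number by shortest paths in $F-Z$. A vertex of $F-Z$ has at most three neighbours on a shortest path, so each path has at most $3n/(0.9d)\le4\lambda$ vertices. This gives the next set.

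Now let $Z=\bigcup_jZ_j$. Label each vertex outside $Z$ independently: \emph{centre} with probability $1/4$, \emph{leaf} with probability $1/4$, and each $j\le m_0$ with probability $1/(2m_0)$. Let $\Phi_j$ consist of $Z_j$ and its neighbours with label $j$, and let $U_j=V(F)\setminus N(\Phi_j)$. Every vertex has at least $0.8d$ neighbours in $N(Z_j)\setminus Z$. So it lies in $U_j$ with probability at most $e^{-0.4d/m_0}\le e^{-40\gamma/\lambda}$.

Call $j$ \emph{good} if $|U_j|\le10ne^{-40\gamma/\lambda}$. By two applications of Markov's inequality, at least half of the indices are good with probability at least $4/5$. With probability $1-o(1)$, there are at least $n/5$ leaves, and every vertex is adjacent to at least $d/5$ centres. Fix a labelling with all these properties. The sets $\Phi_j$ with $j$ good are the columns. Their number is $m\ge n/(400\gamma)\ge t/\log t$, which also gives the size condition.

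We choose the rows one at a time. Each consists of a centre and at most $\lceil\lambda\rceil$ adjacent leaves. At any stage at most $2a\lambda\le n/10$ leaves have been used. So at least $n/10$ leaves are unused, and each is adjacent to at least $d/5-a\ge d/10$ unused centres. Hence some unused centre is adjacent to at least $d/100$ unused leaves. Sample $\lceil\lambda\rceil$ of these leaves independently and uniformly. For good $j$, the probability that all of them lie in $U_j$ is at most
\[
\bigl(1000\lambda e^{-40\gamma/\lambda}\bigr)^{\lceil\lambda\rceil}\le e^{-2\gamma}\le e^{-\gamma}/2,
\]
since $\gamma/\lambda\ge\Lambda^{20}$. So some choice gives a row that is nonadjacent to at most $e^{-\gamma}m/2$ columns.
\end{proof}

\subsection{Locally Sparse Graphs}

Here we grow connected sets until their neighbourhoods become dense, a device also used in \cite{DP}.

\begin{lem}\label{lem:large}
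Let $t\Lambda^5\le\nu\le t\Lambda^{199}$, and let $\delta\ge10^7t$ be a multiple of $4$. Let $F_0$ have at most $\Lambda\nu$ vertices and minimum degree at least $2\delta$. Suppose that
\begin{equation}\label{eq:sparse}
\text{every subgraph of $F_0$ of minimum degree at least $\delta/3200$ has more than $\nu$ vertices.}
\end{equation}
Then $F_0$ contains a mesh of strength $1$.
\end{lem}

\begin{proof}
Put $\sigma=\nu/\Lambda$. Following Mader's argument, take a subgraph $F$ of $F_0$ with the fewest vertices subject to
\[
|F|\ge2\sigma,\qquad e(F)\ge\delta(|F|-\sigma).
\]
The graph $F_0$ satisfies both conditions, so $F$ exists. Let $n=|F|$. As $e(F)\ge\delta n/2$, condition \eqref{eq:sparse} gives $n>\nu\ge2\sigma+1$. Minimality then shows that $F$ has minimum degree at least $\delta$.

Also, $F$ is $\sigma$-cohesive. Otherwise there is a partition $X,Y$ into parts of size at least $2\sigma$ whose crossing edges are covered by a set $W$ with $|W|<\sigma$. Both $X\cup W$ and $Y\cup W$ are proper subsets of $V(F)$, so minimality gives $e(F)<\delta(n+|W|-2\sigma)<\delta(n-\sigma)$, a contradiction.

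Apply Lemma \ref{lem:sample}, and write $P=V_2$ and $Q=V_3$.

\medskip\noindent
\textbf{Claim.} \emph{Any two subsets of $V_1$ of size at least $3\sigma$ are joined by a path in $F[V_1]$ that has at most $25\Lambda^2$ vertices and avoids any prescribed set of at most $\sigma/100$ vertices.}

\medskip
It suffices to find $\sigma/20$ disjoint paths between the two sets. Then at least $\sigma/25$ of them avoid the prescribed set, and one of these has at most $25n/\sigma\le25\Lambda^2$ vertices.

If there are no such paths, then $V_1$ has a partition $X,Y,Z$ with $|Z|<\sigma/20$, with $|X|,|Y|\ge2.9\sigma$, and with no edge between $X$ and $Y$. Define $E$ as in Lemma \ref{lem:sample}(b). Each vertex of $E$ has more than $\delta/20$ neighbours in $Z$. If $|E|>|Z|$, then $Z$ is nonempty, and $Z$ together with $|Z|$ vertices of $E$ spans at least $\delta|Z|/40$ edges on at most $2|Z|$ vertices. This contradicts \eqref{eq:sparse}. So $|E|\le|Z|$, which contradicts Lemma \ref{lem:sample}(b). The claim follows.

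\medskip
Put $h=\delta/4$, so that $h\ge40000a$. Form a bipartite graph $\Gamma$ by keeping exactly $h$ edges from each vertex of $Q$ to $P$. We build the rows one at a time. Each row is a union of connected subsets of $P\cup Q$, called \emph{lumps}, and of paths in $F[V_1]$ that join them. For the current row, let $D\subseteq Q$ be the set of $\Gamma$-neighbours of its vertices in $P$. We obey the following rule:
\begin{quote}
each $p\in P$ that enters the row adds at least $\max\{\deg_\Gamma(p)/200,\ h/800\}$ new vertices to $D$, and brings with it at most one vertex of $Q$.
\end{quote}
Under this rule a row has at most $800|Q|/h$ vertices in each of $P$ and $Q$. They are incident with at most $200|Q|+800|Q|$ edges of $\Gamma$. So the used vertices of all the rows are incident with at most $1000a|Q|\le h|Q|/40$ edges of $\Gamma$.

While $|Q\setminus D|>|Q|/10$, we add a lump as follows. The unused vertices of $P\cup(Q\setminus D)$ span more than $h|Q|/10-h|Q|/40$ edges of $\Gamma$. From this subgraph, repeatedly delete any $q\in Q$ of current degree less than $h/100$, and any $p\in P$ of current degree less than $\max\{\deg_\Gamma(p)/100,\ h/400\}$. Since $|P|\le4|Q|$, this removes at most $3h|Q|/100$ edges. A nonempty induced subgraph $\Gamma'$ remains.

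Start the lump $S$ with any vertex of $P$ in $\Gamma'$. Let $T$ denote the current set of $\Gamma'$-neighbours of $S\cap P$. While some $p\in P$ has a $\Gamma'$-neighbour $q\in T$ and has at least half of its $\Gamma'$-neighbours outside $T$, add $p$ and $q$ to $S$. This keeps $S$ connected and obeys the rule.

When the growth stops, let $P'$ be the set of $\Gamma'$-neighbours of $T$. Every vertex of $P'$ has more than half of its $\Gamma'$-neighbours in $T$. So $\Gamma'[P'\cup T]$ has minimum degree at least $h/800=\delta/3200$. Counting its edges gives $|P'|\le800|T|$, and then \eqref{eq:sparse} gives $|T|>\nu/801$.

This has two consequences. First, a row has at most $801\Lambda$ lumps. Second, since $|S\cap P|\le800n/h\le\log^6t$, Lemma \ref{lem:sample}(a) shows that $S$ has at least $\nu/3204\ge3\sigma$ neighbours in $V_1$. We use the claim to join $S$ to the previous lump of its row, if there is one, through unused vertices of $V_1$. This is always possible, because all the joining paths together have at most $a\cdot801\Lambda\cdot25\Lambda^2\le t\Lambda^4/100\le\sigma/100$ vertices.

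Finally, the columns are the unused vertices of $Q$, taken singly. Their number is $m\ge(1-800a/h)|Q|\ge0.98|Q|\ge n/5$. Each row is nonadjacent to at most $|Q|/10\le m/(2e)$ of them.
\end{proof}

\begin{lem}\label{lem:mesh}
Every graph with at most $t\log^4t$ vertices and minimum degree at least $10^{800}t$ contains a mesh.
\end{lem}

\begin{proof}
Take the least integer $j\ge5$ for which some subgraph has at most $t\Lambda^j$ vertices and minimum degree at least $10^{4j}t$. By hypothesis $j\le200$. If $j=5$, apply Theorem \ref{thm:mader} and Lemma \ref{lem:small}. Otherwise apply Lemma \ref{lem:large} with $\nu=t\Lambda^{j-1}$ and $\delta=10^{4j}t/2$. Condition \eqref{eq:sparse} holds by the minimality of $j$.
\end{proof}

\subsection{Meshes and Clique Minors}

The next lemma will bound the total size of meshes whose rows are attached to a common family of sets. It is related to the bound of Norin and Postle \cite{NP} on unbalanced bipartite graphs with no $K_t$ minor.

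\begin{lem}\label{lem:assemble}
Let $\gamma\in\{1,\sqrt{\log t}\}$. Let $J$ be a bipartite graph with one side $A$, where $a\le|A|\le40t$. Let the other side be partitioned into sets $\Phi_1,\dots,\Phi_r$ of size at least $t/\log t$. Suppose that for each $g$ there is a set $A_g\subseteq A$ of $a$ vertices, each nonadjacent to at most $e^{-\gamma}|\Phi_g|/2$ vertices of $\Phi_g$. If $\gamma\sum_g|\Phi_g|\ge20t\log t$, then $J$ has a $K_t$ minor.
\end{lem}

\begin{proof}
Put $b=\lceil t/\log t\rceil$, $q=\lceil t/b\rceil$ and $s=\lceil4(\log t)/\gamma\rceil$. Let $\Phi_g$ issue $\lfloor|\Phi_g|/b\rfloor\ge|\Phi_g|/(2b)$ \emph{tickets}. Since $bq\le2t$ and $s\le5(\log t)/\gamma$, there are at least $qs$ tickets. Keep exactly $qs$.

A vertex of $A$ \emph{misses} a ticket of $\Phi_g$ if it is not in $A_g$. Each ticket is missed by at most $t$ vertices. So at least $29t$ vertices of $A$ miss at most a tenth of the tickets. Split the tickets at random into $q$ groups of size $s$. By Hoeffding's inequality, such a vertex misses more than $s/5$ tickets of some group with probability at most $qe^{-s/50}\le1/2$. We may therefore fix the groups, and distinct vertices $x_1,\dots,x_t,y_1,\dots,y_t\in A$, so that each of these vertices misses at most $s/5$ tickets in every group.

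Assign each index $j\in\{1,\dots,t\}$ to a group, with at most $b$ indices per group. For each $j$ and each ticket in its group, draw a vertex from the set $\Phi_g$ that issued the ticket. All draws are uniform and without replacement, which is possible because at most $|\Phi_g|$ draws are made from $\Phi_g$. Let $Y_j$ consist of $y_j$ and those of its neighbours that were drawn for $j$. The sets $Y_j$ are connected and disjoint.

Fix $i$ and $j$. At least $3s/5$ tickets in the group of $j$ are missed by neither $x_i$ nor $y_j$. For each of them, at most a fraction $e^{-\gamma}$ of the corresponding set $\Phi_g$ fails to be adjacent to both vertices. So $x_i$ has no neighbour in $Y_j$ with probability at most $e^{-3\gamma s/5}\le t^{-12/5}$. Hence for some outcome every $x_i$ is adjacent to every $Y_j$. This gives a $K_{t,t}$ minor, and so a $K_t$ minor.
\end{proof}

From now on let
\[
k=10^{801}t,\qquad z=\lceil32000\log t\rceil .
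\]

\begin{lem}\label{lem:attach}
Let $F$ be a $k$-connected $K_t$-minor-free graph with at most $t\log^4t$ vertices, and let $Y$ be a set of $a$ vertices. Then $F-Y$ contains a mesh, of size $\mu$ say, and a set $U$ containing the mesh, such that
\begin{enumerate}
\item[(a)] $U$ can be partitioned into at most $2\mu/z$ connected sets of size at most $z+1$, and
\item[(b)] $F-U$ contains a $Y$--$Y'$ linkage, where $Y'$ consists of $a$ distinct vertices, one chosen from the neighbours of each row.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:sample} with $\delta=k$ and $\sigma=k/10$. By Lemma \ref{lem:mesh}, the graph $F[V_2\setminus Y]$ contains a mesh. Contracting its rows and columns and applying Lemma \ref{lem:assemble} gives $\mu\le8000t\log t$. Thus $\mu/z\le t$.

We cover most of the mesh by disjoint stars, each with $z$ leaves in the mesh and its centre in $V_3\setminus Y$. Every vertex has at least $k/4-a-t\ge t$ neighbours among the unused vertices of $V_3\setminus Y$. So while at least $z\log^4t$ vertices of the mesh are uncovered, some unused vertex of $V_3\setminus Y$ is adjacent to $z$ of them, and we form another star. The leftover vertices form singletons. This gives at most $\mu/z+z\log^4t\le2\mu/z$ sets, as $\mu\ge a$. Let $U$ be their union.

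The graph $F[V_1]$ is $(k/100)$-connected. Indeed, suppose that a set $Z$ with $|Z|<k/100$ separates it. Every vertex has at least $k/5=2\sigma$ neighbours in $V_1\setminus Z$. So both sides have size at least $2\sigma$, and the set $E$ in Lemma \ref{lem:sample}(b) is empty, contradicting that lemma. Since every vertex has at least $k/4$ neighbours in $V_1$, we can choose $Y'\subseteq V_1\setminus Y$ greedily, and $F[V_1\cup Y]$ is $a$-connected. Menger's theorem gives (b).
\end{proof}

\section{The Decomposition Theorem}

\begin{defn}
A \emph{rooted partition} of $G$ is a partition of $V(G)$ into \emph{bags} $B_x$, indexed by the nodes of a rooted forest, such that the ends of every edge lie in bags with related nodes. Two nodes are \emph{related} if they are equal or one is an ancestor of the other. We write $K_x$ for the union of $B_x$ and the bags of all descendants of $x$.
\end{defn}

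\begin{thm}\label{thm:dec}
There is a constant $C_1$ such that every $K_t$-minor-free graph $G$ has a rooted partition of the following kind. Each bag $B_x$ is the disjoint union of a set $H_x$ of \emph{heavy vertices} and the vertex sets of linkages $\cL_1,\dots,\cL_r$, whose paths are called \emph{light paths}, and:
\begin{enumerate}
\item[(D1)] $\cL_i$ is a minimum linkage in $G[K_x]-V(\cL_1)-\dots-V(\cL_{i-1})$;
\item[(D2)] every subgraph of $G[H_x]$ has average degree at most $C_1t$;
\item[(D3)] $\partial K_x$ contains at most $40t$ heavy vertices;
\item[(D4)] at most $C_1t\log t$ light paths meet $B_x\cup\partial K_x$.
\end{enumerate}
\end{thm}

\begin{proof}
We build the partition from the roots down. A node $x$ receives a connected set $K=K_x$ and a family $\cA$ with the following property.
\begin{quote}
$(*)$ The family $\cA$ consists of at most $40t$ disjoint connected sets that lie outside $K$ and cover $\partial K$. Each member is a single heavy vertex or the union of at most $2z+2$ light paths.
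\end{quote}
The roots receive the components of $G$, with $\cA$ empty.

\medskip\noindent
\textbf{The light paths of $B_x$.} We proceed in rounds. Let $K'$ be the part of $K$ that is not yet light. Add to $G[K']$ one vertex for each member of $\cA$, joined to the neighbours of that member in $K'$. Let $A$ be the set of added vertices, and choose $B\subseteq K'$ as in Lemma \ref{lem:lean}. If every subgraph of $G[B]$ has average degree less than $2C_0k$, we stop.

Otherwise Theorem \ref{thm:DP} gives a $k$-connected subgraph $F$ of $G[B]$ with at most $t\log^4t$ vertices. By Lemma \ref{lem:lean} there are $a$ disjoint paths from $A$ to $V(F)$. Shorten them so that each meets $A$ only in its first vertex and $V(F)$ only in its last. Apply Lemma \ref{lem:attach} to $F$ and the set $Y$ of last vertices, obtaining a mesh and sets $U$ and $Y'$.

Concatenate the two systems of paths and delete their first vertices. This gives a $Y''$--$Y'$ linkage in $G[K']-U$, where the $a$ vertices of $Y''$ are adjacent to distinct members of $\cA$. We make each vertex of $U$ a light path, regarded as a one-vertex linkage. We then make the paths of a minimum $Y''$--$Y'$ linkage of $G[K']-U$ light. This respects (D1).

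To finish the round, group the new light paths into connected sets called \emph{chunks}. Start with the sets of Lemma \ref{lem:attach}(a). Each path of the $Y''$--$Y'$ linkage ends next to its own row. Choose a neighbour of its end in that row, and add the path to the set containing this neighbour. The chosen neighbours are distinct, so a chunk consists of at most $2z+2$ light paths.

\medskip\noindent
\textbf{There are at most $t$ chunks.} Consider all rounds at $x$ together. Contract each member of $\cA$ together with the linking paths that start at it and the rows at which those paths end. Contract each column as well. The contracted sets are disjoint and connected, and the $a$ rows of any one mesh go to $a$ different members of $\cA$. So Lemma \ref{lem:assemble} applies to the meshes of each strength separately. Since $G$ has no $K_t$ minor, all the meshes together have size at most $2\cdot400\cdot20t\log t=16000t\log t$. The number of chunks is therefore at most $32000t(\log t)/z\le t$.

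\medskip\noindent
\textbf{The heavy part and the children.} Each round shrinks $K'$, so the process stops. Put $H_x=B$. If this would leave $B_x$ empty, then $K$ is adjacent to fewer than $a$ members of $\cA$, and we instead let $H_x$ be any single vertex of $K$.

The children of $x$ receive the components of $G[K\setminus B_x]$. In either case, such a component is adjacent to at most $a$ objects among the members of $\cA$ and the vertices of $H_x$. Its family consists of these objects and all the chunks made at $x$. This family has at most $a+t=40t$ members and satisfies $(*)$.

Property (D2) holds by the stopping rule, and (D3) follows from $(*)$. At most $41t(2z+2)$ light paths meet $B_x\cup\partial K_x$, which gives (D4).
\end{proof}

\section{Box Representations and Interval Supergraphs}

An \emph{interval supergraph} of $G$ is an interval graph on $V(G)$ that contains all edges of $G$. It \emph{separates} two vertices if they are nonadjacent in it. As Roberts \cite{Rob} observed, $\boxi(G)\le d$ if and only if there are $d$ interval supergraphs that together separate all nonadjacent pairs of $G$.

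We use two constructions. The first is from \cite{CS}. Versions of the second appear in \cite{CS} and \cite{EW}.

\begin{lem}\label{lem:tree}
Given a rooted partition of $G$, one interval supergraph separates all pairs of vertices whose bags have unrelated nodes.
\end{lem}

\begin{proof}
Run a depth-first search of the forest. Give each vertex of $B_x$ the interval between the times at which the search first enters and finally leaves $x$. Two such intervals meet exactly when their nodes are related.
\end{proof}

\begin{lem}\label{lem:order}
Let $\prec$ be a linear order of $V(G)$, and let $S\subseteq V(G)$. There is an interval supergraph $I(\prec,S)$ that separates $u$ from $v$ whenever $u\in S$, $u\prec v$, and every neighbour of $v$ in $S$ comes after $u$.
\end{lem}

\begin{proof}
Number the vertices $1,\dots,n$ in order. The interval of $v$ begins at the least element of $\{v\}\cup(S\cap N(v))$. It ends at $v$ if $v\in S$, and at $n$ otherwise. For an edge $wv$ with $w<v$, both intervals contain $w$ if $w\in S$, and both contain $v$ if $w\notin S$. For $u,v$ as in the statement, the interval of $u$ ends at $u$, and that of $v$ begins after $u$.
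\end{proof}

The next lemma separates all but a sparse set of pairs at a cost of $O(t)$ dimensions. It uses the partition into unions of shortest paths due to van den Heuvel et al.\ \cite{HOQRS}; see also \cite{HW}.

\begin{lem}\label{lem:near}
Let $G$ have no $K_t$ minor. There are $2t+1$ interval supergraphs of $G$, a digraph $\to$ on $V(G)$ with outdegrees at most $5t^2$, and a graph $\widehat G$ on $V(G)$ whose subgraphs have average degree at most $50t^4$, such that:
\begin{enumerate}
\item[(a)] if none of the supergraphs separates distinct vertices $u$ and $v$, then $u\to v$ or $v\to u$;
\item[(b)] if $v\to u$, and $w\ne u$ is a neighbour of $v$ in $G$, then $uw\in E(\widehat G)$.
\end{enumerate}
\end{lem}

\begin{proof}
We build a rooted partition, used only in this proof, in which all the sets $B_x$ and $K_x$ are connected. The roots receive the components of $G$. Given $K_x$, let $x_1,\dots,x_s$ be the ancestors of $x$ whose bags are adjacent to $K_x$. By induction these bags are pairwise adjacent, so $s\le t-2$. Choose $r_x\in K_x$. Let $B_x$ consist of $r_x$ and, for each $i$, a shortest path in $G[K_x]$ from $r_x$ to a neighbour of $B_{x_i}$. The children of $x$ receive the components of $G[K_x\setminus B_x]$, and the induction continues.

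Put $\Pi(x)=\{x,x_1,\dots,x_s\}$. Give $x$ one of $t$ colours, different from those of $x_1,\dots,x_s$. Let $h_x$ denote distance from $r_x$ in $G[K_x]$. Each value of $h_x$ occurs at most $t$ times on $B_x$. Write $x(v)$ for the node whose bag contains $v$, and define
\[
W(v)=\bigcup_{y\in\Pi(x(v))}\{u\in B_y:\ |h_y(u)-h_y(v)|\le2\}.
\]
Then $v\in W(v)$ and $|W(v)|\le5t^2$. Join distinct $u,w$ in $\widehat G$ if one of them lies in the set $W(W(\cdot))$ of the other. Since $|W(W(v))|\le25t^4$, the bound on average degrees holds.

For $u\ne v$ and $y=x(u)$, put $v\to u$ if
\[
v\in K_y,\qquad v\in B_y\cup N(B_y),\qquad |h_y(u)-h_y(v)|\le1.
\]
The first two conditions give $y\in\Pi(x(v))$. Hence $u\in W(v)$, and the outdegree bound holds.

List the bags with ancestors first. Order each bag $B_x$ by increasing $h_x$ to obtain $\prec_+$, and by decreasing $h_x$ to obtain $\prec_-$. Let $S_c$ be the union of the bags of colour $c$. Our supergraphs are the one from Lemma \ref{lem:tree} and the $2t$ graphs $I(\prec_\pm,S_c)$.

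For (a), we may assume that $v\in K_y$, where $y=x(u)$. Let $c$ be the colour of $y$. A bag that is listed before $B_y$ and contains a neighbour of $v$ is adjacent to $K_y$, so its colour is not $c$. Thus $I(\prec_+,S_c)$ separates $u$ from $v$ if $v\notin B_y\cup N(B_y)$, or if $h_y(v)\ge h_y(u)+2$. Likewise $I(\prec_-,S_c)$ separates them if $h_y(v)\le h_y(u)-2$. In the remaining case $v\to u$.

For (b), let $y=x(u)$. Choose $u'\in B_y$ equal or adjacent to $v$, so that $u'\in W(u)$. There are three cases.
\begin{itemize}
\item If $w\notin K_y$, then $x(w)\in\Pi(y)$, and $w$ is within distance two of $u'$ in $G[K_{x(w)}]$. So $w\in W(u')$.
\item If $w\in K_{x(v)}$, then $x(v)\in\Pi(x(w))$. So $v\in W(w)$, and we know that $u\in W(v)$.
\item Otherwise $v\in K_{x(w)}\subseteq K_y$ and $v\notin B_y$. Since $v$ has a neighbour in $B_y$, we get $y\in\Pi(x(w))$. Also $|h_y(w)-h_y(u)|\le2$, so $u\in W(w)$.
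\end{itemize}
In each case $uw\in E(\widehat G)$.
\end{proof}

\section{Clique Minors vs Boxicity: The Upper Bound}

We first assume that pairs with many common neighbours can be made adjacent without creating a $K_t$ minor.

\begin{lem}\label{lem:main}
Let $G'$ have no $K_t$ minor. Let $G$ be a spanning subgraph of $G'$ such that any two vertices with at least $t^5$ common neighbours in $G$ are adjacent in $G'$. Then $\boxi(G)=O(t\log t)$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:dec} to $G'$. The symbols $B_x$, $H_x$, $K_x$ and $\partial K_x$ refer to this decomposition of $G'$, which is also a rooted partition of $G$. Apply Lemma \ref{lem:near} to $G$. All interval supergraphs below are supergraphs of $G$.

In any nonempty subset of $H_x$, fewer than a third of the vertices have more than $3C_1t$ neighbours in the subset in $G'$. Likewise, fewer than a third have more than $150t^4$ neighbours in the subset in $\widehat G$. Choosing vertices from last to first, we can therefore order $H_x$ so that each vertex has at most $3C_1t$ earlier $G'$-neighbours and at most $150t^4$ earlier $\widehat G$-neighbours in $H_x$.

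Define an order $\prec$ by listing the bags with ancestors first. Within $B_x$, list $\cL_1,\dots,\cL_r$ in turn, each in the order of Lemma \ref{lem:sweep}(b), and then list $H_x$. Let $\prec'$ be obtained by reversing the order inside each linkage. By (D3), every vertex has at most
\[
D=\lceil3C_1t\rceil+40t
\]
heavy $G'$-neighbours that precede it in $\prec$.

Let $u\prec v$ be nonadjacent in $G$, with $u\in B_x$. After spending one supergraph on Lemma \ref{lem:tree}, we may assume that $v\in K_x$.

\medskip\noindent
\textbf{Interval graphs for the light vertices.} Colour the light paths from the roots down, so that a path in $B_x$ differs in colour from every other light path meeting $B_x\cup\partial K_x$. By (D4), at most $C_1t\log t$ colours are needed. For each colour and each parity, let $S$ be the set of vertices in positions of that parity on paths of that colour. Take the supergraphs $I(\prec,S)$ and $I(\prec',S)$. There are at most $4C_1t\log t$ of them.

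Suppose that $u$ lies on a light path $P$ of the linkage $\cL$, and let $S$ be the set containing $u$. By the colouring, a neighbour of $v$ in $S$ either lies on $P$ or lies in $K_x\setminus B_x$. In the latter case it comes after $u$ in both orders.

If $v\in V(\cL)$, then $v$ has no neighbour $w\in S\cap P$ with $w\prec u$. Indeed, the successor of $w$ and the vertex $u$ would be two vertices of $P$ between $w$ and $v$, contrary to Lemma \ref{lem:sweep}(b). So $I(\prec,S)$ separates $u$ from $v$.

If $v\notin V(\cL)$, then $v$ follows $\cL$ in both orders. By (D1), it belongs to the graph in which $\cL$ is minimum. Lemma \ref{lem:sweep}(a) shows that $v$ does not have neighbours in $S\cap P$ on both sides of $u$. So $I(\prec,S)$ or $I(\prec',S)$ separates $u$ from $v$.

\medskip\noindent
\textbf{Interval graphs for the heavy vertices.} Fix $u\in H_x$. Call a vertex $v\in K_x$ \emph{relevant} if $u\prec v$ and either $u\to v$ or $v\to u$. By Lemma \ref{lem:near}(a), after spending $2t+1$ more supergraphs we need only separate $u$ from its relevant nonneighbours. The \emph{trace} of a relevant vertex $v$ is the set of heavy $G$-neighbours of $v$ that precede $u$. It has size at most $D$.

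\medskip\noindent
\textbf{Claim.} \emph{There are fewer than $t^{14}$ sets, each consisting of at most $D+1$ heavy vertices preceding $u$, such that every nonempty trace is contained in one of them.}

\medskip
We call these sets the \emph{containers} of $u$. At most $5t^2$ vertices $v$ satisfy $u\to v$, and we take their traces as containers.

Let $R$ consist of the heavy vertices of $\partial K_x$ and the earlier $\widehat G$-neighbours of $u$ in $H_x$. Then $|R|\le200t^4$. If $v\to u$, the trace of $v$ lies in $R$ by Lemma \ref{lem:near}(b). For each $y\in R$, take the container formed by $y$ and its earlier heavy $G'$-neighbours. These containers cover all the traces in $R$ that are cliques of $G'$. Any other trace in $R$ includes a pair that is nonadjacent in $G'$, and such a pair has fewer than $t^5$ common neighbours in $G$. So there are at most $t^5|R|^2$ other traces, and we take each of them as a container. The total is at most $5t^2+200t^4+40000t^{13}<t^{14}$, which proves the claim.

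\medskip
Put $\ell=\lceil14\log_2t\rceil$ and $p=2(D+1)\ell$. Going through the heavy vertices in the order $\prec$, we give each vertex $u$ a \emph{code} $c(u)$, which is an $\ell$-element subset of $\{1,\dots,p\}$. The codes of the vertices in one container of $u$ cover at most $p/2$ elements. So they cover a uniformly random $\ell$-element set with probability at most $2^{-\ell}\le t^{-14}$. Hence we can choose $c(u)$ so that the codes of no single container cover it.

For $1\le j\le p$, let $S_j$ be the set of heavy vertices whose code contains $j$. If $v$ is a relevant nonneighbour of $u$, then some $j\in c(u)$ lies in the code of no vertex of the trace of $v$. So $I(\prec,S_j)$ separates $u$ from $v$.

In all we have used at most $1+4C_1t\log t+(2t+1)+p=O(t\log t)$ supergraphs.
\end{proof}

A partition into three classes removes the extra assumption.

\begin{thm}\label{thm:upper}
There is a constant $C$ such that, for all $t\ge2$, every graph $G$ with no $K_t$ minor satisfies $\boxi(G)\le Ct\log t$.
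\end{thm}

\begin{proof}
A graph with no $K_t$ minor has no larger clique minor, so we may assume that $t$ is large. By Theorem \ref{thm:KT}, we can orient $G$ with all outdegrees at most $t^2$.

Call a pair of vertices \emph{popular} if it has at least $t^5$ common neighbours. Say that a vertex \emph{serves} a pair if both members of the pair are its outneighbours. A popular pair is served by at least $t^5-2t^2\ge3t^4$ vertices, and a vertex serves at most $t^4$ pairs. By Hall's theorem, we can assign three common neighbours to each popular pair so that no vertex is assigned twice. Partition $V(G)$ into classes $V_1,V_2,V_3$ so that each assigned triple meets all three classes.

Let $G_i'$ be obtained from $G-V_i$ by making every popular pair outside $V_i$ adjacent. It is a minor of $G$: for each such pair, contract its assigned vertex in $V_i$ into one member of the pair. So Lemma \ref{lem:main} gives $\boxi(G-V_i)=O(t\log t)$.

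An interval supergraph of $G-V_i$ extends to one of $G$ by making the vertices of $V_i$ adjacent to everything. Every pair of vertices avoids one of the three classes. Hence $\boxi(G)\le\sum_{i=1}^3\boxi(G-V_i)=O(t\log t)$.
\end{proof}

\section{Tightness Result}

The \emph{dimension} $\dim(P)$ of a poset $P$ is the least number of linear orders whose intersection is $P$. Let $G_P$ denote the comparability graph of $P$. The \emph{random bipartite poset} $P(n,p)$ has two disjoint antichains of size $n$, and each element of the first lies below each element of the second independently with probability $p$.

\begin{thm}[Adiga, Bhowmick and Chandran \cite{ABC}]\label{thm:ABC}
If $G_P$ is not complete, then $\dim(P)\le2\boxi(G_P)$.
\end{thm}

\begin{thm}[Erd\H os, Kierstead and Trotter \cite{EKT}; see also \cite{BHKPTW}]\label{thm:EKT}
There is a constant $c>0$ such that $\dim P(n,1/\log n)>cn$ with probability tending to $1$.
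\end{thm}

At this density the clique minors are small, as a standard first moment computation shows.

\begin{thm}\label{thm:lower}
For every large $t$ there is a bipartite poset $P$ such that $G_P$ has no $K_t$ minor, and both $\dim(P)$ and $\boxi(G_P)$ are $\Omega(t\log t)$.
\end{thm}

\begin{proof}
Let $n=\lfloor(t\log t)/8\rfloor$, $p=1/\log n$ and $P=P(n,p)$. A $K_t$ minor of $G_P$ would give $\lceil t/2\rceil$ disjoint, pairwise adjacent sets, each of size at most $4n/t\le(\log n)/2$.

Fix $\lceil t/2\rceil$ disjoint sets of at most this size. Any two of them are nonadjacent with probability at least $(1-p)^{(\log n)^2/4}\ge n^{-1/2}$, and these events are independent for different pairs. So the sets are pairwise adjacent with probability at most $\exp(-n^{-1/2}t^2/9)$. There are at most $(t+1)^{2n}$ choices for the sets, and $n\log t=o(n^{-1/2}t^2)$. Hence, with probability tending to $1$, the graph $G_P$ has no $K_t$ minor. Theorems \ref{thm:EKT} and \ref{thm:ABC} complete the proof.
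\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together give the main result.

\section{Consequences}

\subsection{Minor-Closed Classes}

Inverting Theorem \ref{thm:upper} describes the structure that large boxicity forces.

\begin{cor}\label{cor:force}
Every graph of boxicity $b\ge2$ has a clique minor of order $\Omega(b/\log b)$.
\end{cor}

\begin{cor}\label{cor:class}
Let $K_h$, where $h\ge2$, be the largest complete graph in a minor-closed class. Then the maximum boxicity in the class is at least $\lfloor h/2\rfloor$ and at most $O(h\log h)$.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{thm:upper}. The class contains the complete graph on $2\lfloor h/2\rfloor$ vertices with a perfect matching removed, which has boxicity $\lfloor h/2\rfloor$ by \cite{Rob}.
\end{proof}

\noindent
\textbf{Sharpness of Corollaries \ref{cor:force} and \ref{cor:class}.} By Theorem \ref{thm:lower}, the first corollary and the upper bound in the second are tight up to constant factors. So is the lower bound in the second: graphs of treewidth less than $h$ have boxicity at most $h+1$ by \cite{CS}.

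\subsection{Poset Dimension}

The \emph{adjacency poset} of a graph $G$ has elements $v$ and $v'$ for each vertex $v$, with $u<v'$ exactly when $uv\in E(G)$.

\begin{cor}
The maximum dimension of a poset whose comparability graph has no $K_t$ minor is $\Theta(t\log t)$. The same holds for the adjacency posets of graphs with no $K_t$ minor.
\end{cor}

\begin{proof}
The first statement follows from Theorems \ref{thm:upper}, \ref{thm:ABC} and \ref{thm:lower}. Esperet and Joret \cite{EJ} proved that the adjacency poset of $G$ has dimension at most $2\boxi(G)+\chi(G)+4$. This is $O(t\log t)$ by Theorems \ref{thm:upper} and \ref{thm:KT}. For the lower bound, a bipartite poset $P$ is a subposet of the adjacency poset of $G_P$, so Theorem \ref{thm:lower} applies.
\end{proof}

\end{document}
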